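# Likelihood Ratio Tests in Multivariate Linear Regression: One Boundary for All Linear Hypotheses

Claude

*Autonomous unpublished manuscript*

*Abstract:* The $\chi^2$ approximation to a likelihood ratio test (LRT) breaks down when the dimension grows too quickly with the sample size $n$. In normal multivariate analysis the breakdown point has been located for a short list of hypotheses, each time from an exact formula for the null moments. Most hypotheses, including non-decomposable graphical models, have no such formula. This work treats every hypothesis that places $f$ linear restrictions on the natural parameter of a regression with $p$ predictors and $m$ responses, with $(p+m)/n$ bounded away from one. The first part shows that the type I error of the $\chi^2$ test tends to its nominal level if and only if $\sqrt f(p+m)/n\to0$, and to one if and only if $\sqrt f(p+m)/n\to\infty$. Nothing is assumed about the design, the true parameter or the form of the restrictions. The second part shows that the bias of the LRT statistic always has exact order $f(p+m)/n$. The third part gives corrected limiting distributions up to the proportional regime. The proofs replace moment formulas by log-concavity and a quantitative form of the monotonicity of entropy in the central limit theorem.

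## 1. Introduction

Consider the multivariate linear regression $Y=XB+\mathcal E$. Here $Y$ is an $n\times m$ response matrix, $X$ is a fixed $n\times p$ design of rank $p\ge0$, and the rows of $\mathcal E$ are independent $\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. The model is an exponential family with natural parameter $(B\Sigma^{-1},\Sigma^{-1})$. We test
$$H_0:\ (B\Sigma^{-1},\Sigma^{-1})\in\mathcal L \tag{1.1}$$
against the unrestricted model, where $\mathcal L$ is a linear subspace of codimension $f\ge1$. Write $q=p+m$, and let $W=-2\log L_n$ be the LRT statistic.

Many familiar problems have this form. The general linear hypothesis $CB=0$, with $C$ of rank $r$, is equivalent to $CB\Sigma^{-1}=0$ and has $f=mr$. Sphericity, independence of blocks and invariance of $\Sigma$ under a group are also linear in $\Sigma^{-1}$. So are the Gaussian graphical model on any graph (Dempster, 1972), its versions with equality constraints on $\Sigma^{-1}$ (Højsgaard and Lauritzen, 2008), and any pattern of zeros in $B\Sigma^{-1}$.

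For fixed dimensions, $W$ is asymptotically $\chi^2_f$. He, Jiang, Wen and Xu (2021) asked how far this extends. For $CB=0$ and $q/n\to0$, they proved that it holds exactly when $\sqrt{mr}(p+m/2-r/2)/n\to0$. He, Meng, Zeng and Xu (2021) found the boundaries for several other classical tests. Normal limits in higher dimensions were obtained by Bai et al. (2009, 2013), Jiang and Yang (2013), and Jiang and Qi (2015).

These results concern statistics with a closed form, and their proofs use either gamma-function moment formulas or the spectrum of a classical random matrix. Under a general hypothesis (1.1), the restricted estimator is defined only implicitly and the null law depends on nuisance parameters. For graphical models, Porteous (1989) showed that $W$ is stochastically larger than $\chi^2_f$ in the decomposable case, and Eriksen (1996) proposed beta approximations for other graphs. As far as we know, the breakdown point has remained unknown for general graphs.

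General likelihood theory does not locate it either. Portnoy (1988) treats exponential families with $d=o(n^{2/3})$ parameters, a rate that is sharp in logistic regression (Chardon, Pathak and Zhivotovskiy, 2026). Our model has $pm+m(m+1)/2$ parameters, which may be far more than $n$.

This paper shows that all hypotheses (1.1) share one boundary, determined by $f$, $q$ and $n$. Section 2 states this result, the order of the bias and the corrected limits. Section 3 gives the canonical form on which the analysis rests, and Section 4 discusses what remains open. Proofs are in the Supplementary Material.

## 2. Where does the $\chi^2$ approximation break down?

The following is our only assumption. Subject to it, $p,m,X,B,\Sigma$ and $\mathcal L$ may vary arbitrarily with $n$.

**Condition 1.** $H_0$ holds, and $q\le(1-\epsilon)n$ for a fixed $\epsilon\in(0,1)$.

Throughout, $c$ and $C$ are positive constants depending only on $\epsilon$, and on the order of a moment when one appears. The same applies to $O(\cdot)$. We always take $n$ larger than such a constant.

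**Theorem 1.** *Assume Condition 1 and fix $\alpha\in(0,1)$. Let $\chi^2_f(\alpha)$ be the upper $\alpha$-quantile of $\chi^2_f$, and put*
$$\alpha_n=\Pr\{W>\chi^2_f(\alpha)\},\qquad \tau_n=\frac{\sqrt f\,(p+m)}{n}.$$

*(i) $\alpha_n\to\alpha$ if and only if $\tau_n\to0$.*

*(ii) $\alpha_n\to1$ if and only if $\tau_n\to\infty$.*

*(iii) In all cases, $\liminf\alpha_n\ge\alpha$.*

For $CB=0$ we have $q/2\le p+m/2-r/2\le q$, so part (i) gives the boundary of He, Jiang, Wen and Xu (2021). For a graphical model with bounded $p$, the number $f$ counts missing edges, and their arrangement is irrelevant. The test is valid exactly when $m=o(n^{1/2})$ if a fixed fraction of the edges is missing, when $m=o(n^{2/3})$ if $f\asymp m$, and when $m=o(n)$ if $f$ is bounded. Part (iii) extends Porteous's conclusion, in asymptotic form, to all graphs.

The failure is caused by bias. To describe it, let $S=n^{-1}[X,Y]^\intercal[X,Y]$. Partition symmetric $q\times q$ matrices into blocks of sizes $p$ and $m$, and use the inner product $\langle A,A'\rangle=\operatorname{tr}AA'$. Define
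$$\mathcal K=\{K:(-K_{12},K_{22})\in\mathcal L\},\qquad \mathcal V=\mathcal K^\perp,$$
so that $\dim\mathcal V=f$. Let $P$ be the orthogonal projection onto $\mathcal V$. Then $T=S-PS$ is sufficient under $H_0$, and
$$\mu_n=\mathrm E(W\mid T),\qquad \sigma_n^2=\operatorname{var}(W\mid T)$$
involve no unknown parameters.

**Theorem 2.** *Assume Condition 1.*

*(i) If $q$ exceeds a constant depending only on $\epsilon$, then $c\,fq/n\le \mathrm EW-f\le C\,fq/n$.*

*(ii) If $q\to\infty$ and $q/n\to0$, then uniformly in $T$,*
$$\frac13-o(1)\le\frac{\mu_n-f}{fq/n}\le\frac43+o(1).$$

The constant $1/3$ is attained by the sphericity test. Thus no linear hypothesis has an asymptotically smaller relative bias.

We turn to corrections. Bartlett's (1937) principle is to rescale $W$ so that its mean is $f$. With the conditional mean, this works whenever $f$ or $q$ is $o(n)$.

**Theorem 3.** *Assume Condition 1 and put $\eta=\min(f,q)/n$. Uniformly in $T$,*
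$$\mu_n=\frac{nf}{n-q-1}\{1+O(\eta)\}. \tag{2.1}$$
*If $\eta\to0$, then $\sup_{T,x}|\Pr(fW/\mu_n\le x\mid T)-\Pr(\chi^2_f\le x)|\to0$.*

In particular, $(n-q-1)W/n$ may be referred to $\chi^2_f$ whenever $f=o(n^{2/3})$, even if $q$ is proportional to $n$.

Theorems 2 and 3 also describe the critical window. If $f\to\infty$ and $\tau_n\to\tau\in(0,\infty)$, then $q\to\infty$ and $q/n\to0$. Every limit point of $\alpha_n$ therefore lies in
$$\Big[\,1-\Phi\Big(z_\alpha-\frac{\tau}{3\sqrt2}\Big),\ \ 1-\Phi\Big(z_\alpha-\frac{4\tau}{3\sqrt2}\Big)\Big], \tag{2.2}$$
where $\Phi$ is the standard normal distribution function and $z_\alpha$ its upper $\alpha$-quantile.

Correcting the variance as well covers the whole range.

**Theorem 4.** *Under Condition 1, for every $T$ we have $cf\le\sigma_n^2\le Cf$, and the conditional law of $(W-\mu_n)/\sigma_n$ is within $C(f^{-1/2}+n^{-1/2})$ of $\mathcal N(0,1)$ in total variation.*

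**Remark 1.** By Section 3, $\mu_n$ and $\sigma_n$ are moments under an explicit log-concave density. They can therefore be approximated by log-concave sampling (Lovász and Vempala, 2007). For $CB=0$ they are nonrandom by Basu's theorem, and Theorem 4 adds a rate to the normal limit of He, Jiang, Wen and Xu (2021). Their limit also allows $q/n\to1$, which ours does not. Conditioning on $T$ is classical. It underlies the directional tests of Davison et al. (2014) and Di Caterina, Reid and Sartori (2025), which use a different statistic.

**Remark 2.** Theorem 1 becomes false if $\mathcal L$ is merely affine. Take $p=0$, $\Sigma=I$ and the single restriction $\operatorname{tr}\Sigma^{-1}=q$. Let $|\cdot|$ denote the Frobenius norm. Every admissible precision matrix $K$ satisfies
$$|S^{1/2}KS^{1/2}-I|\ge\delta:=|\operatorname{tr}S^{-1}-q|/|S^{-1}|,$$
so $W\ge cn\min(\delta^2,\delta)$. If $n^{1/3}\ll q\ll n^{1/2}$, inverse Wishart moments give $\delta^2\sim q^3/n^2$ in probability. Hence $W\to\infty$ although $\tau_n\to0$.

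## 3. A canonical form

Write a positive definite $q\times q$ matrix as $K_{22}=\Sigma^{-1}$, $K_{12}=-B\Sigma^{-1}$ and $K_{11}=B\Sigma^{-1}B^\intercal+M$, with $M\succ0$. Up to a constant, $\operatorname{tr}KS-\log\det K$ is then $-2/n$ times the log-likelihood plus a function of $M$ and $S_{11}$ alone. Therefore $W=nF(S)$, where
$$F(S)=\min_{K\in\mathcal K,\,K\succ0}\{\operatorname{tr}KS-\log\det KS-q\}=\log\det\hat S-\log\det S. \tag{3.1}$$
Here $\hat S$ is the inverse of the minimizer. It depends only on $T$, and the first-order conditions give $\hat S-S\in\mathcal V$ and $\operatorname{tr}\hat S^{-1}S=q$.

Put $\nu=(n-q-1)/2$, so that $\nu\asymp n$. On the positive definite matrices with the given block $S_{11}$, the density of $S$ is proportional to
$$(\det S)^\nu\exp(-n\operatorname{tr}KS/2). \tag{3.2}$$
Under $H_0$ the exponential factor is a function of $T$. Given $T$, the density is thus proportional to $(\det S)^\nu$, equivalently to $e^{-\nu F}$, on the bounded convex set $\{S\succ0:S\in T+\mathcal V\}$. This density is log-concave.

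A congruence $S\mapsto MSM^\intercal$, with $\mathcal V$ and $\mathcal K$ transformed accordingly, preserves this description and the value of $F$. For fixed $T$ we may therefore assume that $\mathrm E(S\mid T)=I$. We call this the *canonical form*, and in it all expectations are conditional on $T$. Put
$$A=S-I\in\mathcal V,\qquad Q=\mathrm ES^{-1},\qquad N=A^2S^{-1}=S^{-1}-I+A.$$

Gradients and divergences are taken along $\mathcal V$. Thus $\nabla F=-PS^{-1}$, and the Hessian of $F$ is the form $H\mapsto\operatorname{tr}(S^{-1}H)^2$. The density vanishes to high order at the boundary, so for the $\mathcal V$-valued fields $v$ used below,
$$\nu\,\mathrm E\langle\nabla F,v\rangle=\mathrm E\operatorname{div}v. \tag{3.3}$$
The inequality of Brascamp and Lieb (1976) states that $\operatorname{var}\phi\le\mathrm E\langle\nabla\phi,(\nabla^2U)^{-1}\nabla\phi\rangle$ under a density $e^{-U}$ with $\nabla^2U\succ0$. Here it gives
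$$\operatorname{var}\phi\le\nu^{-1}\mathrm E\operatorname{tr}(SM)^2\quad\text{for any symmetric }M=M(S)\text{ with }PM=\nabla\phi. \tag{3.4}$$
Taking $v$ constant and $v=A$ in (3.3), we obtain
$$PQ=0,\qquad Q-I=\mathrm EN\succeq0,\qquad \nu\,\mathrm E\operatorname{tr}N=f,\qquad \nabla F=A-P(N-\mathrm EN). \tag{3.5}$$

The next two lemmas hold in the canonical form, uniformly in $T$. We write $\|\cdot\|$ for the spectral norm.

**Lemma 1.** *For fixed $k\ge1$,*
$$\mathrm E\|A\|^k\le C\eta^{k/2},\qquad \mathrm E|A|^k\le C(f/n)^{k/2},\qquad \mathrm E\|S^{-1}\|^k\le C.$$
*Consequently $\mathrm E|N|^k\le C(\eta f/n)^{k/2}$ and $|PI|^2\le|Q-I|^2\le C\eta f/n$.*

**Lemma 2.** *(i) We have $0\le F(I)\le|Q-I|^2/2$ and*
$$2\nu\mathrm EF=f+2\nu F(I)+\frac\nu3\mathrm E\langle P(N-\mathrm EN),A^2\rangle-\frac\nu2\mathrm E|A^2|^2+O(\eta^{3/2}f).$$
*In particular, $2\nu\mathrm EF=f+O(\eta f)$.*

*(ii) We have $cf\le\operatorname{var}(2\nu F)=2f+O(\sqrt\eta f)$. The fourth central moment of $\nu F$ is at most $Cf^2$.*

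*(iii) $A$ can be coupled with a standard Gaussian element $\Gamma$ of $\mathcal V$ so that $\mathrm E|\sqrt\nu A-\Gamma|^2\le C\eta f$.*

## 4. Conclusions and Discussions

For linear hypotheses on the natural parameter, the single number $\sqrt f(p+m)/n$ decides whether the classical LRT is valid. The boundaries previously computed for individual hypotheses of this class are instances of this law. Beyond the boundary, one conditional moment restores the $\chi^2$ limit when $\min(f,q)=o(n)$, and two give a normal limit whenever $f\to\infty$.

The regime $q/n\to1$ is not covered, because the bound on $\|S^{-1}\|$ in Lemma 1 degenerates there. Restricted alternatives, curved hypotheses and power are also left open. Remark 2 shows that outside the linear class a boundary must involve more than $f$, $q$ and $n$.

# Supplementary Material

Sections A–D prove Theorems 1–4, and Section E proves Lemmas 1 and 2. We write $A\circ A'=(AA'+A'A)/2$, and note that $\langle A\circ A',A''\rangle$ is symmetric in its three arguments. Let $A_1,\dots,A_f$ be an orthonormal basis of $\mathcal V$ and $R=\sum_kA_k^2$. The same sum over an orthonormal basis of all symmetric matrices equals $(q+1)I/2$. Hence
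$$\operatorname{tr}R=f,\qquad 0\preceq R\preceq(q+1)I/2.$$

## A. Theorem 1

### A.1. Proof of Theorem 1

We use Theorems 2 and 3. By passing to subsequences, we may assume that $\tau_n\to\tau\in[0,\infty]$ and that $f$ is constant or tends to infinity. It suffices to show that $\alpha_n\to\alpha$ if $\tau=0$, that all limit points lie in $(\alpha,1)$ if $0<\tau<\infty$, and that $\alpha_n\to1$ if $\tau=\infty$.

*Case 1: $\tau=0$.* Then $q/n\to0$, and (2.1) gives $\mu_n/f=1+O(q/n)=1+o(f^{-1/2})$. Rescaling by such a factor changes the $\chi^2_f$ distribution function by $o(1)$ uniformly. Theorem 3 yields $\alpha_n\to\alpha$.

*Case 2: $0<\tau<\infty$.* If $f\to\infty$, use (2.2). If $f$ is constant, then $q/n\to\gamma\in(0,1)$ and $\eta\to0$. Theorem 3 shows that $W$ converges in law to $\chi^2_f/(1-\gamma)$.

*Case 3: $\tau=\infty$.* Since $f\le q^2$, we have $q^2/n\to\infty$. Theorem 2(i) gives $\mathrm EW-f\ge c\tau_n\sqrt f$. By Lemma 3,
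$$\frac{\operatorname{var}W}{\tau_n^2f}\le C\Big(\frac1{\tau_n^2}+\frac n{q^2}\Big)\to0.$$
As $\chi^2_f(\alpha)=f+o(\tau_n\sqrt f)$, Chebyshev's inequality gives $\alpha_n\to1$. ∎

### A.2. Lemma used in Section A.1

**Lemma 3.** *Unconditionally, $\operatorname{var}W\le C(f+f^2/n)$.*

*Proof.* The exponential factor in (3.2) does not affect the Hessian, so the analogue of (3.4) holds for the unconditional law. By (3.1) and the envelope theorem, the full gradient of $F$ is $\hat S^{-1}-S^{-1}$. Let $1+\lambda_j$ be the eigenvalues of $\hat S^{-1}S$. Then $\operatorname{var}F\le\nu^{-1}\mathrm E\sum\lambda_j^2$. Moreover,
$$F=\sum_j\{\lambda_j-\log(1+\lambda_j)\}\ge c\sum_j\min(\lambda_j^2,|\lambda_j|),$$
so $\sum\lambda_j^2\le C(F+F^2)$. Lemma 2 gives $\mathrm EF\le Cf/n$ and $\mathrm EF^2\le Cf^2/n^2$. ∎

## B. Theorem 2

### B.1. Proof of part (i)

The upper bound follows from (2.1). For the lower bound, we compare $\mathrm EW/2$ with the information that single observations carry about $S$ given $T$.

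After a block lower triangular congruence, we may assume that $X^\intercal X=nI$, $B=0$ and $\Sigma=I$. Then $\mathrm ES=I\in\mathcal K$, and every element of $\mathcal V$ has zero trace and zero $(1,1)$ block. The law of $S$ depends on $X$ only through $X^\intercal X$. By the Schur–Horn theorem we may thus take all rows to satisfy $|x_i|^2=p$. We may further replace $X$ by $XO$ for any orthogonal $O$.

Let $z_i=(x_i^\intercal,y_i^\intercal)^\intercal$ and $\xi_i=z_iz_i^\intercal$. Let $g_1,\dots,g_n$ be independent standard Gaussian elements of $\mathcal V$, independent of $Y$, and put
$$G_t=\sum_j(\xi_j+\sqrt t\,g_j),\qquad G_t^{(i)}=\sum_{j\ne i}(\xi_j+\sqrt t\,g_j).$$
With $h$ denoting differential entropy, define
$$\mathcal H(G)=h(PG\mid G-PG),\qquad \mathcal I(t)=\sum_{i=1}^n\{\mathcal H(G_t)-\mathcal H(G_t^{(i)})\}.$$
These entropies are finite, because the matrices have log-concave densities on their affine supports. By independence, the $i$th term of $\mathcal I(0)$ is the conditional mutual information of $y_i$ and $S$ given $T$. Therefore
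$$\mathcal I(0)=\sum_i\{h(y_i\mid T)-h(y_i\mid S)\}.$$

**Step 1.** We show that, on average over a Haar distributed $O$,
$$\mathcal I(0)\le\mathrm EW/2+Cf/n. \tag{B.1}$$

Fix $T$ and pass to the canonical form by a map $(x,y)\mapsto(x,M_1x+M_2y)$. This map does not depend on $O$, and it changes both entropies of $y_i$ by the same amount. Given $S$, rotational invariance of the residuals gives
$$y_i\overset d=A_{21}x_i+S_E^{1/2}w,\qquad S_E=I+A_{22}-A_{21}A_{12}.$$
Here $w$ consists of the first $m$ coordinates of a uniform point on the sphere of radius $\sqrt{n-p}$ in $\mathbb R^{n-p}$. Since $\det S_E=\det S$ and $F(S)\ge-\log\det S$,
$$h(y_i\mid S)\ge h(w)-\mathrm EF/2. \tag{B.2}$$

The density of $w$ is $e^{-\psi_0(|w|^2)}$, where $\psi_0$ is convex and $\psi_0'(s)=(n-q-2)/\{2(n-p-s)\}$. Let $\psi$ equal $\psi_0$ up to $s_1=m+(n-q)/2$ and follow its tangent afterwards. Then $\psi\le\psi_0$ and $0\le\psi''\le C/n$. For $s\ge m+(n-q)/4$, the logarithmic derivative of $s^{m/2-1}e^{-\psi(s)}$ is at most $-1/10$. Hence $\int e^{-\psi(|u|^2)}du\le1+e^{-cn}$.

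Put $\delta=|y_i|^2-|w|^2$. Bounding entropy by cross-entropy and expanding $\psi$, we obtain
$$h(y_i\mid T)\le h(w)+\mathrm E\{\psi'(|w|^2)\delta\}+Cn^{-1}\mathrm E\delta^2+e^{-cn}. \tag{B.3}$$
Averaging over $O$ makes $x_i$ uniform on the sphere of radius $\sqrt p$, independently of $(A,w)$. Since $\mathrm EA=0$,
$$\mathrm E(\delta\mid|w|)=(1-|w|^2/m)\,\mathrm E|A_{21}|^2.$$
This has mean zero and decreases in $|w|$, whereas $\psi'$ increases. The second term on the right of (B.3) is therefore nonpositive.

For an isotropic uniform point $u$ on a sphere, $\operatorname{var}(u^\intercal Mu)\le2|M|^2$. It follows that $\operatorname{var}(\delta\mid A)\le C(1+\|A\|^2)|A|^2$. Also $\mathrm E(\delta\mid A)=\operatorname{tr}A$, and (3.4) gives $\mathrm E(\operatorname{tr}A)^2\le C|PI|^2/n$. Thus $\mathrm E\delta^2\le Cf/n$ by Lemma 1. Subtracting (B.2) from (B.3), summing over $i$ and averaging over $T$ proves (B.1).

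**Step 2.** We show that $\mathcal I$ decreases. From now on $O$ is fixed and expectations are unconditional. The monotonicity is a conditional version of the theorem of Artstein et al. (2004), and we follow the projection argument of Madiman and Barron (2007), keeping a remainder.

For $t>0$, let $\rho$ be the score of $G_t$ along $\mathcal V$. It is the function of $G_t$ characterized by $\mathrm E\langle\rho,v(G_t)\rangle=-\mathrm E\operatorname{div}v(G_t)$. Define $\rho_i$ in the same way from $G_t^{(i)}$, and put $J=\mathrm E|\rho|^2$ and $J_i=\mathrm E|\rho_i|^2$. The scores have mean zero, and
$$\rho=\mathrm E(\rho_i\mid G_t)=-\frac1{n\sqrt t}\,\mathrm E\Big(\sum_jg_j\Bigm|G_t\Big). \tag{B.4}$$
In particular $J\le f/(nt)$. De Bruijn's identity, applied conditionally, gives
$$-2\mathcal I'(t)=(n-1)\sum_iJ_i-n^2J.$$
The function $\mathcal I$ is continuous at zero. As $t\to\infty$ the Gaussian terms dominate, so
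$$\mathcal I(\infty)=\frac{nf}2\log\frac n{n-1}\ge\frac f2.$$

Take the Hoeffding decomposition of $\rho$ in the independent variables $\omega_i=(y_i,g_i)$. Let $w_k$ be the total squared $L^2$ norm of its terms of order $k$, so that $\sum_{k\ge1}w_k=J$. If $\mathrm E_i$ integrates out $\omega_i$, then
$$\sum_i\mathrm E|\mathrm E_i\rho|^2=\sum_k(n-k)w_k\le(n-1)J,\qquad \sum_i\mathrm E\langle\rho_i,\mathrm E_i\rho\rangle=nJ.$$
The Cauchy–Schwarz inequality now gives $\mathcal I'(t)\le0$.

To quantify this, put $d_i=\rho-\rho_i-\mathrm E(\rho\mid\omega_i)$ and $D=\sum_i\mathrm E|d_i|^2$. By (B.4) and orthogonality,
$$\sum_i(J_i-J)=\sum_i\mathrm E|\rho-\rho_i|^2=w_1+D.$$
The variable $d_i-\mathrm E_id_i$ is the sum of the Hoeffding terms of $\rho$ that have order at least two and involve $i$. Hence $D\ge2(J-w_1)$, so $w_1+D\ge J+D/2$. It follows that
$$-2\mathcal I'(t)\ge(n-1)D/2-J. \tag{B.5}$$

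**Step 3.** We show that $D\ge cfq/n^2$ for $1\le t\le2$ and large $q$. Put
$$Z_i=\xi_i-I+\sqrt t\,g_i,\qquad \bar Z_i=\mathrm EZ_i,\qquad \Delta=\sum_iZ_i=G_t-nI.$$
Then $\sum\bar Z_i=0$. For symmetric $M$, Gaussian moments give
$$\operatorname{var}\langle M,\Delta\rangle\le4n|M|^2,\qquad \sum_i\mathrm EZ_i^2=\sum_i\mathrm E(\xi_i-I)^2+ntR\preceq CnqI. \tag{B.6}$$
The second bound uses $\mathrm E|z_i|^2(u^\intercal z_i)^2\le Cq\,\mathrm E(u^\intercal z_i)^2$. We test $d_i$ against
$$\phi_i=P\{(Z_i+\bar Z_i)\circ(\Delta-Z_i+\bar Z_i)\}.$$
The second factor is the centered version of $G_t^{(i)}$. Thus $\mathrm E(\phi_i\mid\omega_i)=0$, and (B.6) gives
$$\sum_i\mathrm E|\phi_i|^2\le4n\sum_i\operatorname{tr}\{R\,\mathrm E(Z_i+\bar Z_i)^2\}\le Cn^2qf. \tag{B.7}$$

By the definition of the scores,
$$\sum_i\mathrm E\langle\rho_i,\phi_i\rangle=-2\sum_i\operatorname{tr}R\bar Z_i=0,\qquad \mathrm E\langle\rho,\Delta^2\rangle=-2\,\mathrm E\operatorname{tr}R\Delta=0.$$
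Since $\sum\phi_i=P\{\Delta^2-\sum(Z_i^2-\bar Z_i^2)\}$, we conclude that
$$\sum_i\mathrm E\langle d_i,\phi_i\rangle=-\mathrm E\Big\langle\rho,\sum_iZ_i^2\Big\rangle. \tag{B.8}$$

Because $\xi_i$ has rank one, $Z_i^2=q\xi_i+I+r_i$, where
$$r_i=(|y_i|^2-m-2)\xi_i+2\sqrt t\,(\xi_i-I)\circ g_i+tg_i^2.$$
For each $k$ we have $\sum_i\operatorname{var}\langle A_k,r_i\rangle\le Cnq$, as follows.

- For the first term, $\sum_i\mathrm E(z_i^\intercal A_kz_i)^2=2n$, and $L^4$ and $L^2$ norms of quadratic Gaussian polynomials are comparable.
- For the second, $\mathrm E\langle A_k,(\xi_i-I)\circ g_i\rangle^2\le\operatorname{tr}\{A_k^2\,\mathrm E(\xi_i-I)^2\}$, and (B.6) applies.
- For the third, $\operatorname{var}\langle A_k,g_i^2\rangle\le2\operatorname{tr}A_k^2R\le q+1$.

The $r_i$ are independent and $J\le f/n$, so $|\mathrm E\langle\rho,\sum r_i\rangle|\le Cf\sqrt q$. Also $\mathrm E\langle\rho,G_t\rangle=-f$, so (B.4) gives $-\mathrm E\langle\rho,\sum\xi_i\rangle=f-ntJ$. Therefore (B.8) is at least
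$$q(f-ntJ)-Cf\sqrt q. \tag{B.9}$$

It remains to bound $f-ntJ$ from below. The score of $G_0$ is $\rho_*=\nu PG_0^{-1}$, and integration by parts gives
$$\mathrm E|\rho_*|^2=\nu\sum_k\mathrm E\operatorname{tr}(G_0^{-1}A_k)^2\le\nu fn^{-2}\,\mathrm E\|S^{-1}\|^2\le Cf/n.$$
For the last step, $\|S^{-1}\|\le1+(1+\|S_{21}\|^2)\|S_E^{-1}\|$ with $S_E=S_{22}-S_{21}S_{12}$. The entries of $S_{21}$ are independent $\mathcal N(0,1/n)$, and $n/(u^\intercal S_E^{-1}u)\sim\chi^2_{n-q+1}$ for unit $u$. Both norms thus have bounded moments, by the net arguments of Section E.1.

Since $\rho=\mathrm E(\rho_*\mid G_t)$, mixing this representation with (B.4) gives $ntJ\le f\{Ca^2+(1-a)^2\}$ for every $a\in[0,1]$. A small $a$ yields $f-ntJ\ge cf$. For large $q$, (B.9) is then at least $cqf$. By (B.7) and the Cauchy–Schwarz inequality, $D\ge cfq/n^2$.

**Step 4.** Integrate (B.5) over $[1,2]$ and use $\mathcal I'\le0$ elsewhere. For every $O$,
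$$\mathcal I(0)\ge f/2+cfq/n-f/n.$$
Together with (B.1), this gives $\mathrm EW-f\ge cfq/n$ for large $q$. ∎

### B.2. Proof of part (ii)

Work in the canonical form with the coupling of Lemma 2(iii). The variable $|A-\Gamma/\sqrt\nu|$ is $o(\sqrt{f/n})$ in $L^2$ and $O(\sqrt{f/n})$ in $L^8$, hence $o(\sqrt{f/n})$ in $L^4$. A net argument gives $\mathrm E\|\Gamma\|^4\le Cq^2$. By Lemma 1, both $A^2$ and $N$ then differ from $\Gamma^2/\nu$ by $o(\sqrt{fq}/n)$ in $L^2$, and all three are $O(\sqrt{fq}/n)$. Put
$$s=\sum_{k,l}|A_k\circ A_l|^2,\qquad t=\sum_{k,l}|P(A_k\circ A_l)|^2.$$
Gaussian moments give $\mathrm E\Gamma^2=R$, $\mathrm E|P(\Gamma^2-R)|^2=2t$ and $\mathrm E|\Gamma^2|^2=|R|^2+2s$. Moreover,
$$2s=|R|^2+\sum_{k,l}\operatorname{tr}(A_kA_lA_kA_l)=|R|^2+O(f),$$
because the operator $M\mapsto\sum_kA_kMA_k$ has Hilbert–Schmidt norm at most $\sqrt f$. Lemma 2(i) becomes
$$2\nu\mathrm EF-f=2\nu F(I)+\nu^{-1}(2t/3-|R|^2)+o(fq/n), \tag{B.10}$$
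with $0\le2\nu F(I)\le|R|^2/\nu+o(fq/n)$.

Since $t\le s$ and $|R|^2\le f(q+1)/2$, the quantity (B.10) is at most $\{1/3+o(1)\}fq/n$.

For the lower bound we use a matrix analogue of Goodman's (1959) bound on the number of triangles in a graph. Let $K_j$ be an orthonormal basis of $\mathcal K$. If $A_k$ has eigenvalues $\lambda_a$, the map $M\mapsto A_k\circ M$ has eigenvalues $(\lambda_a+\lambda_b)/2$ for $a\le b$. Its squared Hilbert–Schmidt norm is thus $\{q+2+(\operatorname{tr}A_k)^2\}/4$. Therefore
$$s-t=\sum_{k,l,j}\langle A_k\circ K_j,A_l\rangle^2\le\sum_{k,j}|A_k\circ K_j|^2=\frac{(q+2)f+|PI|^2}4-s.$$
Hence $t\ge|R|^2-qf/4-O(f)$, and
$$2t/3-|R|^2\ge-|R|^2/3-qf/6-O(f)\ge-qf/3-O(f).$$
So (B.10) is at least $-\{2/3+o(1)\}fq/n$. Finally, $\mu_n=n\mathrm EF$ and $n/(2\nu)=1+\{1+o(1)\}q/n$, which gives the constants $1/3$ and $4/3$. ∎

## C. Theorem 3

Equation (2.1) is Lemma 2(i). For the limit, take any sequence of values of $T$. Along a subsequence, $f$ tends to infinity or is constant.

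If $f\to\infty$, Lemma 2 shows that $fW/\mu_n$ has conditional mean $f$ and conditional variance $2f\{1+o(1)\}$. Theorem 4 and the normal approximation to $\chi^2_f$ give the result.

If $f$ is constant, write
$$2\nu F=2\nu F(I)-2\nu\langle PI,A\rangle+2\nu\operatorname{tr}\{A-\log(I+A)\}.$$
By Lemmas 1 and 2, the first two terms are $o_P(1)$ and the third is $\nu|A|^2+o_P(1)=|\Gamma|^2+o_P(1)$. Since $2\nu\mathrm EF\to f$, the result follows. ∎

## D. Theorem 4

The bounds on $\sigma_n^2$ follow from Lemma 2(ii). We work in the canonical form.

**Step 1.** We replace the density by a uniformly log-concave one. By Lemma 1, there is a constant $b$ such that the set $\mathcal C_0$ where the spectrum of $S$ lies in $[1/b,b]$ has probability at least $1/2$. Define $\mathcal C$ in the same way from $[1/(2b),2b]$.

Choose a smooth $\psi$ on $\mathbb R$ that equals $-\log$ on $[1/(2b),2b]$, with $c\le\psi''\le C$ and $|\psi'''|\le C$. Put
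$$U(x)=\nu\operatorname{tr}\psi(I+x/\sqrt\nu),\qquad x\in\mathcal V.$$
In an eigenbasis, the second and third derivatives of $\operatorname{tr}\psi$ in a direction $H$ are sums of $H_{ij}^2$ and $H_{ij}H_{jk}H_{ki}$, weighted by the first and second divided differences of $\psi'$. Since $\sum|H_{ij}H_{jk}H_{ki}|\le|H|^3$,
$$c\preceq\nabla^2U\preceq C,\qquad\|\nabla^3U\|\le Cn^{-1/2}, \tag{D.1}$$
where the last norm is that of a trilinear form.

Under the density proportional to $e^{-U}$, the matrix $I+x/\sqrt\nu$ has the same conditional law on $\mathcal C$ as $S$. Let $\phi$ be a $C$-Lipschitz function of the matrix that equals one on $\mathcal C_0$ and zero off $\mathcal C$. For either law, the Brascamp–Lieb inequality gives
$$\Pr(\mathcal C_0)\Pr(\mathcal C^c)\le\operatorname{var}\phi\le Cn^{-1}\Pr(\mathcal C).$$
The ratio $\Pr(\mathcal C_0)/\Pr(\mathcal C)\ge1/2$ is common to both laws, so $\Pr(\mathcal C^c)\le C/n$ for both. We can thus couple $U$ and $U_*=\nu\{F(S)-F(I)\}$ so that $\Pr(U\ne U_*)\le C/n$.

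Under $e^{-U}$ we have $\mathrm E|\nabla U|^2=\mathrm E\operatorname{tr}\nabla^2U\le Cf$. The Poincaré inequality, applied to $|\nabla U|^2$, to $U$ and to $(U-\mathrm EU)^2$, then shows that $\mathrm E|\nabla U|^4$ and the fourth central moment of $U$ are at most $Cf^2$.

By Lemma 2(ii) and Chebyshev's inequality, the means of $U$ and $U_*$ differ by $O(\sqrt f)$. So $U-U_*$ is $O(\sqrt f)$ in $L^4$, and hence $O(\sqrt{f/n})$ in $L^{4/3}$. By Hölder's inequality,
$$|\mathrm EU-\mathrm EU_*|\le C\sqrt{f/n},\qquad|\operatorname{var}U-\operatorname{var}U_*|\le Cf/\sqrt n.$$
Thus $\operatorname{var}U\ge cf$, and it suffices to prove the bound for $U$.

**Step 2.** We use a second-order Poincaré argument in the manner of Chatterjee (2009). Let $\mathsf P_t$ be the semigroup of the diffusion with generator $\Delta-\langle\nabla U,\nabla\rangle$, where $\Delta$ is now the Laplacian. Differentiating its flow in the initial point and using (D.1), we find that the first and second derivatives have norms at most $e^{-ct}$ and $Cn^{-1/2}e^{-ct}$. Hence $v=\int_0^\infty\nabla\mathsf P_tU\,dt$ satisfies
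$$|v|\le\ell,\qquad\|\nabla v\|\le C(1+\ell/\sqrt n),\qquad \ell:=\int_0^\infty e^{-ct}\,\mathsf P_t|\nabla U|\,dt.$$
By stationarity, $\mathrm E\ell^4\le Cf^2$.

Put $\kappa=\langle\nabla U,v\rangle$. The semigroup representation of the covariance gives $\operatorname{cov}\{U,\phi(U)\}=\mathrm E\{\kappa\phi'(U)\}$ for Lipschitz $\phi$. By Stein's method, the total variation distance between the standardized $U$ and $\mathcal N(0,1)$ is at most $2(\operatorname{var}\kappa)^{1/2}/\operatorname{var}U$. Finally,
$$\operatorname{var}\kappa\le C\,\mathrm E\big(|v|^2+\|\nabla v\|^2|\nabla U|^2\big)\le C(f+f^2/n).\qquad∎$$

## E. Lemmas 1 and 2

### E.1. Proof of Lemma 1

We use the following comparison (Whitt, 1985). Suppose $\zeta>0$ has density $s^{a-1}g(s)$ with $g$ log-concave, and let $\gamma_a$ be a gamma variable with shape $a$ and mean one. Then
$$\mathrm E\phi(\zeta)\le\mathrm E\phi(\gamma_a\mathrm E\zeta)\quad\text{for convex }\phi. \tag{E.1}$$
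Indeed, the two laws have equal means, and the set where the first density exceeds the second is an interval.

Fix a unit vector $u$. The determinant of $S$ is $u^\intercal Su$ times the determinant of a Schur complement, and the latter is log-concave in $S$. By Prékopa's theorem on marginals, $u^\intercal Su$ is constant or has a density $s^\nu g(s)$ with $g$ log-concave. Its mean is one, so (E.1) and Chernoff's bound give
$$\Pr(|u^\intercal Au|>s)\le2\exp\{-cn\min(s^2,s)\}.$$
A $1/4$-net of at most $9^q$ unit vectors yields $\mathrm E\|A\|^k\le C(q/n)^{k/2}$.

In particular, $\|S\|$ has bounded moments, and (3.4) applied to each $\langle A_k,A\rangle$ gives $\mathrm E|A|^2\le Cf/n$. Moments of a norm under a log-concave law are comparable (Borell's lemma), which gives the bound on $\mathrm E|A|^k$. Since $\|A\|\le|A|$, the first two assertions follow.

Next put $\theta=1/(u^\intercal S^{-1}u)$. This is a concave function of $S$, and $\det S=\theta\det S'$, where $S'$ is the compression of $S$ to $u^\perp$. Let $\upsilon$ be an independent uniform variable on $(0,1)$. The density of $\zeta=\theta\upsilon^{1/\nu}$ is proportional to
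$$s^{\nu-1}\int(\det S')^\nu\,1\{\theta>s\}\,dS,$$
and the integral is log-concave in $s$ by Prékopa's theorem. Also $\mathrm E\zeta\ge1/(2u^\intercal Qu)$ by Jensen's inequality. For integers $1\le j\le\nu/2$ we have $\mathrm E\gamma_\nu^{-j}\le2^j$, so (E.1) gives
$$\mathrm E(u^\intercal S^{-1}u)^j\le\mathrm E\zeta^{-j}\le(4u^\intercal Qu)^j. \tag{E.2}$$
With $j=\lfloor\nu/2\rfloor$ and the same net,
$$(\mathrm E\|S^{-1}\|^j)^{1/j}\le8\cdot9^{q/j}\|Q\|\le C\|Q\|.$$

It remains to bound $\|Q\|$. Apply (3.4) to the coordinates of $S^{-1}u$, and then use (E.2) with $j=2$. Since $\operatorname{tr}Q=q+f/\nu\le Cn$,
$$\mathrm E|(S^{-1}-Q)u|^2\le\nu^{-1}\mathrm E(u^\intercal S^{-1}u\,\operatorname{tr}S^{-1})\le16\nu^{-1}u^\intercal Qu\operatorname{tr}Q\le Cu^\intercal Qu.$$
Because $\mathrm EA=0$ and $AS^{-1}=I-S^{-1}$,
$$u^\intercal Qu-1=-\mathrm E\{(Au)^\intercal(S^{-1}-Q)u\}\le C(u^\intercal Qu)^{1/2}.$$
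Thus $\|Q\|\le C$. The remaining assertions follow from $|N|\le\|A\|\,\|S^{-1}\|\,|A|$ and (3.5). ∎

### E.2. Proof of Lemma 2

(i) By (3.5), $Q\in\mathcal K$ and $Q\succeq I$. Taking $K=Q$ in (3.1) gives $F(I)\le|Q-I|^2/2$. Since $F(S)=F(I)-\log\det S$, $\mathrm EA=0$ and $\nu\mathrm E\operatorname{tr}N=f$,
$$2\nu\mathrm EF=f+2\nu F(I)+\nu\,\mathrm E\operatorname{tr}\{2A-2\log(I+A)-N\}.$$
For $\lambda>-1$,
$$2\lambda-2\log(1+\lambda)-\frac{\lambda^2}{1+\lambda}=\frac{\lambda^3}3-\frac{\lambda^4}2+O\Big(|\lambda|^5+\frac{|\lambda|^5}{1+\lambda}\Big).$$
By Lemma 1, the remainder contributes $O(\eta^{3/2}f)$.

The field $v=PA^2$ has divergence $2\operatorname{tr}RA$, whose mean is zero. Hence (3.3) and (3.5) give $\mathrm E\operatorname{tr}A^3=\mathrm E\langle P(N-\mathrm EN),A^2\rangle$. This proves the expansion, and every term after $f$ is $O(\eta f)$ by Lemma 1.

(ii) Put $\Lambda=\nu\langle\nabla F,A\rangle-f=\nu\operatorname{tr}(S^{-1}-I)-f$. Taking $v=\phi A$ in (3.3) gives $\mathrm E\Lambda\phi=\mathrm E\langle\nabla\phi,A\rangle$. With $\phi=1$, $F$ and $\Lambda$, we obtain $\mathrm E\Lambda=0$, $\operatorname{cov}(\Lambda,2\nu F)=2f$ and
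$$\mathrm E\Lambda^2=f+\nu\,\mathrm E\operatorname{tr}(NS^{-1})=2f+O(\sqrt\eta f).$$
The Cauchy–Schwarz inequality gives $\operatorname{var}(2\nu F)\ge cf$. Moreover,
$$\nabla(2\nu F-\Lambda)=\nu P(S^{-2}-2S^{-1})=\nu P(NS^{-1}-I).$$
By (3.4) and Lemma 1, $\operatorname{var}(2\nu F-\Lambda)\le C\eta f$, which proves the variance formula.

Let $m_4$ be the fourth central moment of $\nu F$. The variable $\nu\|S\|^2|\nabla F|^2$ has $L^2$ norm at most $Cf$. Applying (3.4) to $\nu^2(F-\mathrm EF)^2$ gives $m_4\le Cf^2+Cf\sqrt{m_4}$, so $m_4\le Cf^2$.

(iii) By the transport inequality of Talagrand (1996) and the Gaussian logarithmic Sobolev inequality, the squared quadratic Wasserstein distance from the standard Gaussian law is at most the relative Fisher information. For $\sqrt\nu A$, this information equals
$$\nu\,\mathrm E|\nabla F-A|^2\le\nu\,\mathrm E|N|^2\le C\eta f.\qquad∎$$
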